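# Higher products in the étale cohomology of rings of integers, and the values they take

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlqvist and Carlson computed the cup products in $H^*(\operatorname{Spec}\mathcal O_K,\mathbb Z/n)$. We extend their formulas to Massey products of every length and to Kim's Chern–Simons invariants for every finite group. We then determine which values occur: for every finite group $G$, every class in $H_3(G,\mathbb Z/n)$ is the Artin–Verdier fundamental class of an unramified $G$-extension of number fields. As a consequence we classify the graded subalgebras of the mod $p$ cohomology rings of number fields.

## 1. Introduction

Let $K$ be a number field and $X_K=\operatorname{Spec}\mathcal O_K$. If $K$ has real places we use the Artin–Verdier site, as in [AC1]. "Unramified" includes the infinite places. Artin–Verdier duality gives perfect pairings
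$$\langle\ ,\ \rangle:H^i(X_K,\mathbb Z/n)\times \operatorname{Ext}^{3-i}(\mathbb Z/n,\mathbb G_m)\to H^3(X_K,\mathbb G_m)\xrightarrow{\ \mathrm{inv}\ }\mathbb Q/\mathbb Z .$$
For $i=1,2,3$ the Ext groups are $\mathrm{Cl}(K)/n$, $Z_1/B_1$ and $\mu_n(K)$, where
$$Z_1=\{(a,\mathfrak a)\in K^\times\oplus\operatorname{Div}K:\operatorname{div}a+n\mathfrak a=0\},\qquad B_1=\{(b^{-n},\operatorname{div}b)\}.$$
In each degree the pairing depends on conventions through one universal sign. We normalise it so that no sign appears in (1) below.

### Known results

**Formulas.** The main theorem of [AC1] (Propositions 1.1 and 1.2) computes the products $H^1\times H^1\to H^2$ and $H^1\times H^2\to H^3$. It was extended to open subschemes in [AC2]. Triple Massey products $\langle x,y,z\rangle$ modulo a prime were computed in [AC3], under the hypothesis $y\cup H^1\subseteq x\cup H^1+H^1\cup z$. Sharifi [Sh] treated products $\langle x,\dots,x,y\rangle$ when $p$ is inverted and $K$ contains the relevant roots of unity.

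For an unramified $G$-extension and $c\in H^3(G,\mathbb Z/n)$, the number $\langle c,\zeta_n\rangle$ is *Kim's invariant*. In [CKKPY, LP] it is expressed as a difference of local and global trivialisations on profinite Galois groups. For cyclic $G$ there are formulas in terms of ideals [B+, AC1].

**Values.** Nonzero Kim invariants were constructed for particular classes in the following cases:

- $n=2$ and $G=\mathbb Z/2$, $(\mathbb Z/2)^2$ or $S_4$ [CKKPY];
- $G=\mathbb Z/n$ [B+];
- $G=G_0\rtimes\mathbb Z/n$, by reduction to the cyclic case [LP].

Sawin and Wood [SW] call the functional $c\mapsto\langle c,\zeta_n\rangle$ the *Artin–Verdier fundamental class*. They determine its distribution in certain families of function fields, and conjecture it for number fields. Ozaki [O] realised every finite $p$-group as a $p$-class tower group, without prescribing this class. To my knowledge, the set of fundamental classes that occur over number fields had not been determined.

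### New results

Let $L/K$ be an unramified Galois extension with group $G$. Choose a prime $r\equiv1\pmod{2n}$ that splits completely in $L$. Let $L'$ be the compositum of $L$ with the degree $n$ subfield of $\mathbb Q(\zeta_r)$, and let $S$ be the set of primes of $K$ above $r$. If $\gcd(n,|G|)$ divides the exponent of $G$, for instance if $n$ is squarefree, one may instead take $L'=L$ and $S=\emptyset$.

Put $\Gamma=\operatorname{Gal}(L'/K)$. For each finite prime $v$ of $K$ choose a prime $\tilde v\mid v$ of $L'$. Its decomposition group is cyclic, of order $n_v$. Let $\sigma_v$ be a generator, taken to be the Frobenius if $v\notin S$. For $v\in S$, let $\chi_v:K_v^\times\to\mathbb Q/\mathbb Z$ be the local Artin map followed by $\sigma_v\mapsto1/n$. All group cochains are normalised, and $\partial$ denotes their differential.

**Theorem A.** *Let $K$ and $n$ be arbitrary.*

*(a) Let $c$ be a cocycle on $G$ with values in $\mathbb Z/n$.*

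- *If $c$ has degree $2$, let $\eta=(a,\mathfrak a)\in Z_1$, lift $c$ to an integral cochain $\tilde c$, and put $f=a^{\partial\tilde c/n}$ and $D=\tilde c\cdot\mathfrak a$.*
- *If $c$ has degree $3$, let $\eta\in\mu_n(K)$, and put $f=\eta^c$ and $D=0$.*

*Then $\partial t=f$ has a solution $t:\Gamma^2\to L'^\times$, and for every solution*
$$\langle c,\eta\rangle=\sum_{v\notin S}\frac1{n_v}\sum_{j=0}^{n_v-1}\operatorname{ord}_{\tilde v}\big((\operatorname{div}t+D)(\sigma_v^j,\sigma_v)\big)+\sum_{v\in S}\chi_v\Big(\prod_{j=0}^{n-1}t(\sigma_v^j,\sigma_v)\Big).\tag{1}$$

*(b) Let $A_L=[L^\times\to\operatorname{Div}L]$, in degrees $0$ and $1$. For every finite $G$-module $M$ and $q=1,2,3$, the dual of $H^q(X_K,M)$ is $\operatorname{Ext}_G^{3-q}(M,A_L)$. Multiplication by $x\in\operatorname{Ext}^i_G(M,M')$ is dual to composition with $x$.*

A defining system for a Massey product $\langle x_1,\dots,x_s\rangle$ of classes in $H^1(X_K,\mathbb Z/n)$ is a homomorphism $(a_{ij})$ from $\pi_1(X_K)$ to the unipotent upper triangular $(s+1)\times(s+1)$ matrices, modulo the corner entry. Take $G$ to be its image and $c=\sum_{j=2}^s a_{1j}\cup a_{j,s+1}$. Then (1) evaluates the Massey product, for every length, every modulus and every defining system. In §2 we recover the main theorem of [AC1] as a special case. When the formulas of [AC3] apply, they have the practical advantage of using smaller fields.

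Our main result says that in degree 3 these invariants satisfy no relations at all. Let $k$ be totally imaginary, with group of roots of unity $\mu$. If $K\supseteq k$ and $L/K$ is an unramified $G$-extension, define
$$\mathrm{CS}_{L/K}:H^3(G,\mu)\to H^3(X_K,\mathbb G_m)\xrightarrow{\ \mathrm{inv}\ }\mathbb Q/\mathbb Z .$$

**Theorem B.** *Let $k$ be a totally imaginary number field and $G$ a finite group. There is a $d_0$ with the following property. For every homomorphism $\tau:H^3(G,\mu)\to\mathbb Q/\mathbb Z$ and every $d\ge d_0$, there are infinitely many extensions $K/k$ of degree $d$ having an unramified Galois extension $L/K$ with group $G$ and*
$$\mathrm{CS}_{L/K}=\tau .$$
*The field $L$ can be chosen linearly disjoint over $k$ from any given finite extension $k'/k$.*

Put $k_n=\mathbb Q(\zeta_n)$ for $n\geq3$, and $k_2=\mathbb Q(\sqrt{-7})$. For $K\supseteq k_n$, pairing with $\zeta_n$ identifies $H^3(X_K,\mathbb Z/n)$ with $\mathbb Z/n$.

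**Corollary C.** *Let $n\ge2$, let $G$ be finite, and let $\tau\in H_3(G,\mathbb Z/n)=\operatorname{Hom}(H^3(G,\mathbb Z/n),\mathbb Z/n)$. For all large $d$, infinitely many fields $K$ of degree $d$ over $k_n$ have an unramified $G$-extension for which*
$$H^i(G,\mathbb Z/n)\to H^i(X_K,\mathbb Z/n)$$
*is injective for $i\le2$ and equals $\tau$ for $i=3$.*

So every nonzero class $c$, for every finite group, has a nonzero Kim invariant over infinitely many fields. If $n=p$ is an odd prime we can take $p\nmid[K:\mathbb Q]$. Examples of this kind were asked for in the introduction of [B+].

**Theorem D.** *Let $p$ be a prime and $A=\bigoplus_{i\ge0}A^i$ a finite graded-commutative $\mathbb F_p$-algebra. Then $A$ is isomorphic to a graded subalgebra of $H^*(X_K,\mathbb F_p)$ for some number field $K$ if and only if:*

1. *$A^0=\mathbb F_p$, $\dim A^3\le1$, and $A^i=0$ for $i>3$;*
2. *when $p=2$, every relation $\sum x_iy_i=0$ with $x_i,y_i\in A^1$ implies $\sum(x_i^2y_i+x_iy_i^2)=0$.*

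In particular, every alternating trilinear form over $\mathbb F_p$, and for $p=2$ every symmetric one, is a restriction of the triple cup product of some number field. This is an arithmetic counterpart of the realisation theorems of Postnikov, Sullivan and Turaev for 3-manifolds. Theorem D classifies subalgebras only: we do not control the full class group of $K$.

To prove Theorem B, we first detect each class of $H^3(G,\mu)$ on a curve over a finite field (§3). We place these curves in the fibres of an arithmetic surface carrying a $G$-torsor (§4). The invariant of a curve on that surface depends only on its divisor class (§5). Moving the vertical curves to horizontal ones produces the number fields (§6).

## 2. Proof of Theorem A

The ingredients are classical class field theory and the idea, used in [CKKPY], of comparing a global trivialisation with local ones.

Let $0\to\mathbb G_m\to\mathcal K\to\mathcal D\to0$ be the divisor sequence on $X_K$. By results of Mazur and Bienenfeld (see [AC1, §2.2]), $\mathcal K$ and $\mathcal D$ have cohomology only in degrees $0$ and $2$. The group $H^2(\mathcal K)$ consists of the Brauer classes that are split at infinity, and $H^2(\mathcal D)=\bigoplus_{v\nmid\infty}\operatorname{Br}K_v$. The map $\mathrm{inv}$ is induced by the sum of the local invariants.

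For a finite set $S$ of finite primes, form $\mathcal D^S$ by replacing the summand $i_{v*}\mathbb Z$ of $\mathcal D$ by $i_{v*}i_v^*\mathcal K$ for $v\in S$. This does not change the cohomology in positive degrees. The kernel $\mathbb G_m^S$ of $\mathcal K\to\mathcal D^S$ is $\mathbb G_m$ extended by zero across $S$.

Let $F/K$ be Galois with group $\Delta$ and unramified outside $S$. Taking sections over $X_F$ gives the complex
$$A_F^S=[F^\times\to\operatorname{Div}^SF],\qquad \operatorname{Div}^SF=\bigoplus_{u\nmid S}\mathbb Z\ \oplus\ \bigoplus_{u\mid S}F_u^\times ,$$
where $F_u$ is the henselisation. The facts above give a triangle of complexes of $\Delta$-modules
$$A_F^S\to R\Gamma(X_F,\mathbb G_m^S)\to\mathbb Q/\mathbb Z[-3].\tag{2}$$

Galois descent from $X_F$ to $X_K$ holds for $\mathbb G_m^S$, $\mathcal K$ and $\mathcal D^S$, because their direct images have cohomologically trivial stalks. Outside $S$ these stalks are induced modules. At $S$ one uses Hilbert 90 and the vanishing of the Brauer group of a strictly henselian local field. So (2) gives an injection
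$$H^3(\Delta,A_F^S)\hookrightarrow H^3(X_K,\mathbb G_m^S)=\mathbb Q/\mathbb Z .\tag{3}$$
It is compatible with enlarging $F$ and $S$. On
$$H^2(\Delta,\operatorname{Div}^SF)=\bigoplus_v\operatorname{Br}(F_{\tilde v}/K_v)$$
it induces the sum of the local invariants.

*Proof of (b).* We have $R\operatorname{Hom}_{X_K}(M,\mathbb G_m)=R\operatorname{Hom}_G(M,R\Gamma(X_L,\mathbb G_m))$. By (2) with $S=\emptyset$, its cohomology in degrees $j\le2$ is $\operatorname{Ext}^j_G(M,A_L)$. This is natural for morphisms $M\to M'[i]$. The claim follows from Artin–Verdier duality, whose pairing is composition. ∎

*Proof of (a).* We represent classes in $H^3(\Delta,A_F^S)$ by pairs $(f,D)$, consisting of a 3-cocycle and a 2-cochain with $\operatorname{div}f+\partial D=0$. The coboundaries are the pairs $(\partial t,-\operatorname{div}t+\partial E)$.

Resolve $\mathbb Z/n$ by $\mathbb Z\xrightarrow{n}\mathbb Z$. The composite of $c$ with $\eta$ is then represented by the pair $(f,D)$ of the theorem. Its class is killed by $n$ and by $|G|$.

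The primes of $S$ split completely in $L$, so the kernel of $\operatorname{Div}^SL\to\operatorname{Div}L$ is an induced $G$-module. Hence $(f,D)$ lifts to a cocycle $(f,\tilde D)$ with values in $A_L^S$. Inflate it to $\Gamma$.

The image of $H^2(\Gamma,\operatorname{Div}^SL')$ in $\mathbb Q/\mathbb Z$ is generated by the numbers $1/n_v$. It contains the invariant of our class. Indeed, if $S\neq\emptyset$ then $n_v=n$ for $v\in S$. If $L'=L$, the least common multiple of the $n_v$ is the exponent of $G$, by Chebotarev. By the injectivity of (3), $(f,\tilde D)$ is cohomologous to a pair with trivial first entry. Thus $f=\partial t$ for some $t$.

For any such $t$, our class is represented by the 2-cocycle $\operatorname{div}t+\tilde D$. The local invariant of a 2-cocycle $z$ on the cyclic group $\langle\sigma_v\rangle$ is obtained by applying the local Artin map to $\prod_jz(\sigma_v^j,\sigma_v)$ and sending $\sigma_v$ to $1/n_v$. For $v\notin S$ this is the corresponding term of (1). For $v\in S$ the decomposition group maps trivially to $G$, so the normalised cochain $\tilde D$ is trivial on it. This gives the remaining terms. ∎

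**The computation is finite.** Let $T\supseteq S$ be a finite set of primes such that:

- the values of $f$ are $T$-units;
- the primes above $T$ generate $\mathrm{Cl}(L')$;
- every $n_v$ divides $\operatorname{lcm}_{u\in T}n_u$.

Then $H^2(\Gamma,L'^\times)$ surjects onto $H^2$ of the group of divisors prime to $T$. Hence $H^3(\Gamma,\mathcal O_{L',T}^\times)$ injects into $H^3(\Gamma,L'^\times)$. So $t$ can be found by linear algebra in the finitely generated group of $T$-units.

**Recovering [AC1].** Let $x\in H^1(G,\mathbb Z/n)$ and $\xi\in\mu_n(K)$. By Hilbert 90, $\xi^x=\partial b$ for some $b\in L^\times$. By (b), the dual of multiplication by $x$ sends $\xi$ to $(b^{-n},\operatorname{div}b)$, up to the sign convention. This is [AC1, Proposition 1.2].

Now take $c=x\cup y$ and write $L^\times$ additively. Suppose $x$ cuts out an extension $L_x$ of degree $d$, with generator $\sigma$ such that $x(\sigma)=m=n/d$. Let $N$ be its norm. As in [AC1], take $t_0\in L_x^\times$ and $I\in\operatorname{Div}L_x$ with
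$$Nt_0=-a,\qquad m\mathfrak a=(1-\sigma)I+\operatorname{div}t_0 .$$
For $0\le i<d$ put $P_i=1+\sigma+\dots+\sigma^{i-1}$, $\tilde x(\sigma^i)=mi$ and $u(\sigma^i)=-P_it_0$. Put $h=m\sum_iP_it_0$. Choose an integral lift $\tilde y$ of $y$ and put $b=\partial\tilde y/n$. Then
$$\partial u=(\partial\tilde x/n)\,a,\qquad \partial h=nu-\tilde xa,\qquad \operatorname{div}u+\tilde x\mathfrak a=-\partial I .$$
Therefore $t=u\cup\tilde y+h\cup b$ solves $\partial t=f$ for $\tilde c=\tilde x\cup\tilde y$. Moreover $\operatorname{div}t+D$ is cohomologous to $(nI+\operatorname{div}h)\cup b$. Since $(\sigma-1)\sum_iP_i=N-d$, formula (1) becomes
$$\langle x\cup y,(a,\mathfrak a)\rangle=\Big\langle y,\ \frac nd\,NI+\frac{n^2(d-1)}{2d}\,\mathfrak a\Big\rangle .$$
This is [AC1, Proposition 1.1]. The coefficient of $\mathfrak a$ is congruent to $n^2/2d$ modulo $n$ when $n$ is even, and to $0$ when $n$ is odd.

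## 3. Curves over finite fields

In §§3–6 we fix $k$ and $G$ as in Theorem B, and write $\mathcal O=\mathcal O_k$ and $w=|\mu|$. For a prime $\ell\mid w$, let $\Lambda$ be the $\ell$-part of $\mu$, of order $\ell^m$.

**Proposition 1.** *Let $0\ne c\in H^3(G,\Lambda)$. For infinitely many primes $\mathfrak q$ of $k$, there is a connected smooth projective curve $D$ over $\mathcal O/\mathfrak q$, with a $G$-torsor, such that $c|_D\neq0$ in $H^3(D,\Lambda)$.*

The curve $D$ need not be geometrically connected. The proof uses Hurwitz spaces, in the spirit of Ellenberg–Venkatesh–Westerland and [SW]. Let $\Sigma_g$ be a closed oriented surface of genus $g$ with base point $*$.

**Lemma 2.** *For every $z\in H_3(G,\mathbb Z)$ there are $g\ge3$, a surjection $\rho:\pi_1\Sigma_g\to G$, and an orientation-preserving homeomorphism $\varphi$ fixing $*$ and $\rho$, whose mapping torus represents $\pm z$. Here $\rho$ is extended to the mapping torus by killing the loop $*\times S^1$.*

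*Proof.* By Thom's theorem, $z$ is represented by a map $\psi:M\to BG$, with $M$ a closed connected oriented 3-manifold. After adding summands $S^1\times S^2$, we may assume that $\pi_1M\to G$ is onto.

Take a Heegaard splitting $M=H_1\cup H_2$ of genus $h\ge2$. Free bases of $\pi_1H_1$ and $\pi_1H_2$ map to generating $h$-tuples $\mathbf a$ and $\mathbf b$ of $G$. After $h$ stabilisations these become $(\mathbf a,\mathbf 1)$ and $(\mathbf b,\mathbf 1)$. Both are Nielsen equivalent to $(\mathbf a,\mathbf b)$. So there is now an isomorphism $\pi_1H_1\to\pi_1H_2$ over $G$.

The orientation-preserving pointed handlebody group surjects onto the automorphism group of the free group [Gr]. So this isomorphism is induced by a pointed homeomorphism $\theta:H_1\to H_2$ whose restriction $\varphi$ to the common boundary $\Sigma_g$ preserves orientation. It also preserves the induced surjection $\rho$.

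Choose a pointed homotopy $H_1\times[0,1]\to BG$ from $\psi|_{H_1}$ to $\psi\theta$. Its restriction to $\Sigma_g\times[0,1]$ descends to the mapping torus of $\varphi$. Its two ends together represent $\pm\psi_*[M]$. The whole boundary is null-homologous, and the lemma follows. ∎

*Proof of Proposition 1.* For $g\geq3$, let $M^\circ$ be the locus in $M_{g,1}$ over $k$ of pointed curves without nontrivial automorphisms. It is a smooth, geometrically connected fine moduli space. The group $\pi_1(M^\circ(\mathbb C))$ surjects onto the pointed mapping class group, because the preimage of $M^\circ(\mathbb C)$ in Teichmüller space is connected.

Let $H\to M^\circ$ be the finite étale cover parametrising surjections from the pointed fundamental group of the curve onto $G$. Its geometric components correspond to the mapping class group orbits of surjections. The universal curve $\pi:\mathcal U\to H$ carries a $G$-torsor, trivialised along the marked section. Spread these data out over $\mathcal O[1/N]$, with $H$ smooth and $\ell\mid N$. We are free to enlarge $N$.

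*Case 1: $c$ is nonzero on some $z\in H_3(G,\mathbb Z)$.* Take $g,\rho,\varphi$ from Lemma 2. Integration along the fibres gives
$$\pi_*c\in H^1(H,R^2\pi_*\Lambda)=H^1(H,\mathbb Z/\ell^m).$$
Since $\varphi$ fixes $\rho$, it is the monodromy of a loop in $H(\mathbb C)$. The value of $\pi_*c$ on this loop is $\pm c(z)\neq0$. So $\pi_*c\ne0$.

By the Chebotarev theorem for normal schemes of finite type over $\mathbb Z$, the class $\pi_*c$ is nonzero at some closed point. Let $D$ be the fibre over that point. Then $c|_D\neq0$ by proper base change.

*Case 2: $c$ vanishes on $H_3(G,\mathbb Z)$.* Identify $\Lambda$ with the kernel of $\ell^m$ on $W=\mathbb Q_\ell/\mathbb Z_\ell$. Then $c$ dies in $H^3(G,W)$, so it is the Bockstein of some
$$\alpha\in H^2(G,W)=\operatorname{Hom}(H_2(G,\mathbb Z),W).$$
Since $c\ne0$, the class $\alpha$ is not divisible by $\ell^m$. Hence $\alpha(z)\ne0$ for some $z\in H_2(G,\mathbb Z)$ with $\ell^mz=0$.

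Dunfield and Thurston [DT, Theorem 6.23] proved that for large $g$, the map $\rho\mapsto\rho_*[\Sigma_g]$ is a bijection from the orbits of surjections to $H_2(G,\mathbb Z)$. Fix such a $g$, and let $H_z$ be the component of $H_{\bar k}$ corresponding to $z$.

Each point $y\in H(\bar k)$ gives a homomorphism
$$H^2(G,\mathbb Q/\mathbb Z)\to H^2(\mathcal U_y,\mathbb Q/\mathbb Z)=(\mathbb Q/\mathbb Z)(-1).$$
This construction is Galois equivariant. Over $\mathbb C$ it is evaluation on $\rho_*[\Sigma_g]$, so it distinguishes the components. On $H_z$ its values are killed by $\ell^m$, and are therefore fixed by $\operatorname{Gal}(\bar k/k)$. So $H_z$ is defined over $k$.

Since $\mu_{\ell^{m+1}}\not\subset k$, infinitely many primes $\mathfrak q$ have norm $q\not\equiv1\pmod{\ell^{m+1}}$. For large such $\mathfrak q$, the Lang–Weil estimate gives an $\mathbb F_q$-point of $H_z$. Let $D$ be the corresponding curve. The restriction of $\alpha$ to $\bar D=D\otimes\bar{\mathbb F}_q$ is nonzero, because $R^2\pi_*W$ is locally constant and $\alpha(z)\ne0$.

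Suppose $c|_D=0$. Then $\alpha|_D=\ell^m\alpha'$ for some $\alpha'\in H^2(D,W)$. But $\alpha'|_{\bar D}$ lies in the Frobenius invariants of $W(-1)$, which are killed by $\ell^m$. This gives $\alpha|_{\bar D}=0$, a contradiction. ∎

Apply Proposition 1 to each nonzero element of $H^3(G,\mu)$ of prime-power order. We obtain curves $D_1,\dots,D_b$, over distinct primes $\mathfrak q_j\nmid w$, with $G$-torsors $D_j'\to D_j$. Each such element is nonzero on some $D_j$.

## 4. An arithmetic surface

**Proposition 3.** *There is a regular integral surface $\mathcal C$, projective and flat over $\mathcal O$, with a $G$-torsor $\mathcal C'\to\mathcal C$, such that:*

1. *the generic fibres $C$ and $C'$ are smooth and geometrically connected, and $C(k)\neq\emptyset$;*
2. *each $D_j$ is a component of multiplicity one of the fibre over $\mathfrak q_j$, and the torsor restricts to $D_j'$ on it.*

*Proof.* We adapt the Godeaux–Serre construction. Let $P=\mathbb P^{N-1}_{\mathcal O}$ have coordinates $x_{g,i}$ for $g\in G$ and $1\le i\le s$. Here $s$ is large and $N=s|G|\ge6$. Let $G$ permute the coordinates by translation. Put $Q=P/G$, and let $B\subset Q$ be the image of the points with nontrivial geometric stabiliser. Over $Q\setminus B$ the map $P\to Q$ is a $G$-torsor, so $Q\setminus B$ is smooth over $\mathcal O$.

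In every characteristic, the eigenspaces of an element $g\neq1$ have dimension at most $N/2$. Therefore $\dim B\le N/2$.

Embed $D_j'$ by sections $u_1,\dots,u_{s-1}$ of a line bundle pulled back from $D_j$, and put $u_s=0$. The sections $gu_i$ embed $D_j'$ equivariantly in $P$. The action on $D_j'$ is free, so we get an embedding $D_j\subset Q\setminus B$. The coordinate point of $x_{1,s}$ gives a section $E\subset Q\setminus B$ over $\mathcal O$, disjoint from the $D_j$.

Let $\mathcal I$ be the ideal of $E\cup\bigcup_jD_j$, and let $\mathcal H$ be ample on $Q$. Choose closed points $x_j\in D_j$. For each $j$, choose a basis of the conormal space of $D_j$ in $Q_{\mathfrak q_j}$ at $x_j$; this space has dimension $N-2$. We choose successively $f_i\in H^0(Q,\mathcal I\otimes\mathcal H^{e_i})$, for $1\le i\le N-2$, such that:

- (i) $f_i$ vanishes on no irreducible component of $B\cap V(f_1,\dots,f_{i-1})$;
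- (ii) at each $x_j$, the differential of $f_i$ is a nonzero multiple of the $i$-th basis vector;
- (iii) the preimage of $V(f_1,\dots,f_i)$ in $P_k$ is smooth of codimension $i$.

For (i) it is enough that $f_i$ be nonzero at one closed point of each component. So Serre vanishing gives a section satisfying (i) and (ii) when $e_i$ is large. All the points involved have finite residue fields. Hence these two conditions hold on an entire congruence class of sections, which is Zariski dense in $H^0(Q_k,\mathcal I\otimes\mathcal H^{e_i})$.

A general section satisfies (iii). Away from the preimage of $E_k$ this is Bertini's theorem in characteristic zero. At that preimage it holds because $P\to Q$ is étale there and the differentials of the sections span the cotangent space. So all three conditions can be met.

Put $V=V(f_1,\dots,f_{N-2})$. By (i) and the inequality $N-2>N/2$, the scheme $V$ misses $B$. By (iii), the preimage $C'$ of $C=V_k$ is a smooth complete intersection curve, hence geometrically connected. Also $E_k\in C(k)$.

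By (ii) and the Jacobian criterion, near $x_j$ the scheme $V$ is smooth over $\mathcal O$, with fibre $D_j$. So the closure of $C$ in $V$ contains $D_j$ and is smooth over $\mathcal O$ at its generic point.

Let $\mathcal C$ be a projective resolution of this closure that is an isomorphism over the regular locus [Li]. The strict transform of $D_j$ is finite and birational over the smooth curve $D_j$, hence isomorphic to it. Pulling back the torsor from $Q\setminus B$ completes the proof. ∎

## 5. A reciprocity law

Let $Z\subset\mathcal C$ be a horizontal prime divisor with function field $K$. Its normalisation is $X_K$. Pulling back $\mathcal C'$ gives a $G$-torsor on $X_K$, and hence a homomorphism $\mathrm{CS}_Z:H^3(G,\mu)\to\mathbb Q/\mathbb Z$.

The next statement is a form of the reciprocity laws of Kato and Saito for arithmetic surfaces. We prove it directly.

**Proposition 4.** *For each $c\in H^3(G,\Lambda)$ there is a homomorphism $\lambda_c:\operatorname{Pic}\mathcal C\to\mathbb Q/\mathbb Z$ such that:*

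1. *$\lambda_c(\mathcal O(Z))=\mathrm{CS}_Z(c)$ for every horizontal prime divisor $Z$;*
2. *$\lambda_c(\mathcal O(D_j))=0$ if and only if $c|_{D_j}=0$.*

*Proof.* Put $U=\operatorname{Spec}\mathcal O[1/\ell]$ and let $f:\mathcal C_U\to U$ be the projection. Write $\jmath$ for both inclusions $U\subset X_k$ and $\mathcal C_U\subset\mathcal C$.

The scheme $\mathcal C\otimes\mathbb F_\ell$ is a curve in characteristic $\ell$. By the Artin–Schreier sequence and dévissage, its $H^3$ with coefficients in $\Lambda$ vanishes. So the pullback of $c$ to $\mathcal C$ lifts to a class
$$\tilde c\in H^3(\mathcal C,\jmath_!\Lambda)=H^3(X_k,\jmath_!Rf_*\Lambda).$$
The equality is proper base change.

The flat curve $f$ has a trace map $\operatorname{Tr}:Rf_!\Lambda(1)[2]\to\Lambda$, compatible with base change and with passage to open subschemes [SGA4, XVIII, 2.9]. For a line bundle $\mathcal L$ put
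$$t_{\mathcal L}=\operatorname{Tr}\circ Rf_*(c_1(\mathcal L)):Rf_*\Lambda\to\Lambda .$$
Define $\lambda_c(\mathcal L)$ to be the image of $t_{\mathcal L}(\tilde c)$ under
$$H^3(X_k,\jmath_!\Lambda)\to H^3(X_k,\mathbb G_m)=\mathbb Q/\mathbb Z.$$
This is additive in $\mathcal L$.

A prime divisor $i:Z\hookrightarrow\mathcal C_U$ has a cycle class $\operatorname{cl}(Z):i_*\Lambda\to\Lambda(1)[2]$ refining $c_1(\mathcal O(Z))$ [SGA4½, Cycle, 2.1]. So $t_{\mathcal O(Z)}$ is restriction to $Z$, followed by a map $t_Z:Rf_{Z*}\Lambda\to\Lambda$, where $f_Z=f|_Z$.

*Horizontal divisors.* Here $t_Z$ is a map of sheaves. On the geometric generic stalk it is summation over the points of $Z$, since the class of a point has trace one. A map to a constant sheaf on $U$ is determined by that stalk. Hence $t_Z$ is pullback to the normalisation of $Z$, followed by the trace for $K/k$.

Under $\Lambda\subset\mathbb G_m$ this trace is the norm. The norm preserves $\mathrm{inv}$, because local corestriction preserves invariants of Brauer classes. This proves (1).

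*Vertical divisors.* Let $D=D_j$ lie over the closed point $s\in U$. Purity on the Dedekind scheme $U$ identifies $Ri_s^!\Lambda$ with $\Lambda(-1)[-2]$, by means of $\operatorname{cl}(s)$. So $t_D$ corresponds by adjunction to a map of sheaves on $s$,
$$u:R^2f_{D*}\Lambda\to\Lambda(-1).$$

We claim that $u$ is the trace of $D/s$. Remove the other components of the fibre over $s$. This leaves an open subscheme of $\mathcal C_U$ whose fibre over $s$ is a dense open subset $D^\circ\subset D$. On this subscheme $\operatorname{cl}(D)=f^*\operatorname{cl}(s)$, because $D$ has multiplicity one. By the projection formula and base change for $\operatorname{Tr}$, the restriction of $u$ to $R^2f_{D^\circ!}\Lambda$ is the trace of $D^\circ/s$. The map $R^2f_{D^\circ!}\Lambda\to R^2f_{D*}\Lambda$ is an isomorphism, so the claim follows.

Thus $\lambda_c(\mathcal O(D))$ is the image of $c|_D$ under
$$H^3(D,\Lambda)=H^1(s,R^2f_{D*}\Lambda)\xrightarrow{\ u\ }H^1(s,\Lambda(-1))=H^3_s(U,\Lambda)\to\mathbb Q/\mathbb Z .$$
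The first arrow is corestriction on $H^1$ for an extension of finite fields, with constant coefficients, so it is an isomorphism. The last arrow is, up to sign, the local invariant on $\operatorname{Br}(k_s)[\ell^m]$, so it is injective. This proves (2). ∎

## 6. Proof of Theorem B

Fix an ample line bundle $\mathcal A$ on $\mathcal C$.

**Lemma 5.** *For each $\mathcal L\in\operatorname{Pic}\mathcal C$ there is an $e_0$ with the following property. For every $e\ge e_0$ and every finite extension $k'/k$, we have $\mathcal L\otimes\mathcal A^e\cong\mathcal O(Z)$ for a horizontal prime divisor $Z$ whose preimage in $C'\otimes_kk'$ is the spectrum of a field.*

*Proof.* Let $T_0$ be the set of primes over which the fibre of $\mathcal C$ is not integral. It is finite, since $C$ is geometrically integral. Put $\mathcal M=\mathcal L\otimes\mathcal A^e$ and $W=H^0(\mathcal C,\mathcal M)$. For large $e$, the bundle $\mathcal M$ is very ample and has a nonzero section $s_0$ vanishing on no component of a fibre over $T_0$.

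For $\mathfrak p\notin T_0$, a section vanishes on the fibre over $\mathfrak p$ exactly when it lies in $\mathfrak pW$. Let $T_1$ be the finite set of such primes with $s_0\in\mathfrak pW$. Choose $s_1\in W$ lying outside $\mathfrak pW$ for all $\mathfrak p\in T_1$, and having no common zero with $s_0$ on $C$. This is possible because congruence classes are Zariski dense.

Outside a finite set $T\supseteq T_0\cup T_1$, the sections $s_0$ and $s_1$ are linearly independent in $W/\mathfrak pW$. Choose $a\in\mathcal O$ congruent to $1$ at $T_1$ and to $0$ at $T\setminus T_1$. Let $M$ be a positive integer divisible by all primes in $T$. Then for every $u\in\mathbb Z$, the divisor of
$$s_0+(a+Mu)s_1$$
has no vertical component.

The function $-(s_0/s_1+a)/M$ defines a finite map from the integral curve $C'\otimes k'$ to $\mathbb P^1_{k'}$. By Hilbert's irreducibility theorem, its fibre over some $u\in\mathbb Z$ is the spectrum of a field. For this $u$ the divisor above is prime and has the required property. ∎

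*Proof of Theorem B.* By Lemma 5, horizontal prime divisors generate $\operatorname{Pic}\mathcal C$. Apply Proposition 4(1) for all $\ell\mid w$. It shows that $Z\mapsto\mathrm{CS}_Z$ extends to a homomorphism
$$\Phi:\operatorname{Pic}\mathcal C\to\operatorname{Hom}(H^3(G,\mu),\mathbb Q/\mathbb Z),$$
with $\Phi(\mathcal L)(c)=\lambda_c(\mathcal L)$ whenever $c$ has prime-power order.

The elements $\Phi(\mathcal O(D_j))$ generate the target. Otherwise they would all annihilate some nonzero $c$ of prime-power order. By Proposition 4(2), that class would vanish on every $D_j$, contrary to the choice of these curves.

The bundles $\mathcal O(D_j)$ have degree zero on $C$, and the closure of a point of $C(k)$ has degree one. So for each $\tau$ and each integer $i$ there is a bundle $\mathcal L_{\tau,i}$ of degree $i$ with $\Phi(\mathcal L_{\tau,i})=\tau$.

The target of $\Phi$ is killed by $w$, so $\Phi(\mathcal L_{\tau,i}\otimes\mathcal A^{we})=\tau$ for all $e$. Apply Lemma 5 to the finitely many bundles $\mathcal L_{\tau,i}$ with $0\le i<w\deg\mathcal A$. We obtain $d_0\ge2$, independent of $\tau$ and $k'$, such that for each $d\ge d_0$ there is a divisor $Z$ as in the lemma, of degree $d$, with $\mathrm{CS}_Z=\tau$.

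Let $K$ be the function field of $Z$, and let $\operatorname{Spec}L$ be the preimage of $\operatorname{Spec}K$ in $C'$. Then $[K:k]=d$, and $L\otimes_kk'$ is a field. The extension $L/K$ is the generic fibre of a $G$-torsor on $X_K$, so it is Galois with group $G$ and unramified. Finally $\mathrm{CS}_{L/K}=\tau$. Enlarging $k'$ to contain the fields already constructed gives infinitely many $K$. ∎

## 7. Proofs of Corollary C and Theorem D

*Proof of Corollary C.* The group $\mu_n$ is a direct summand of $\mu(k_n)$. So Theorem B realises every class in $H_3(G_1,\mathbb Z/n)$, for every finite group $G_1$.

Let $z_1,\dots,z_s$ generate $H_2(G,\mathbb Z/n)$, and put $G_1=G\times(\mathbb Z/n)^s$. Let $e_j$ and $y_j$ be dual bases of $H_1$ and $H^1$ of the second factor, with coefficients in $\mathbb Z/n$. Realise the class
$$\tau_1=\tau\times1+\sum_jz_j\times e_j\in H_3(G_1,\mathbb Z/n),$$
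and take the subextension with group $G$. Its fundamental class is the projection of $\tau_1$, which is $\tau$.

Pullback is injective on $H^0$ and $H^1$ because $\pi_1(X_K)\to G$ is onto. If $0\ne\alpha\in H^2(G,\mathbb Z/n)$, then $\alpha(z_j)\neq0$ for some $j$. The image of $\alpha\cup y_j$ in $H^3(X_K,\mathbb Z/n)$ is $\pm\alpha(z_j)$. So $\alpha$ has nonzero pullback. ∎

*Proof of Theorem D.* Condition (1) is necessary by the description of the cohomology groups in [AC1]. Condition (2) is necessary because the Bockstein $\beta$ is a derivation, and $\beta x=x^2$ in degree one when $p=2$.

Conversely, assume (1) and (2). Fix an inclusion $A^3\subseteq\mathbb F_p$. Put $V=A^1$, and write $A^2=V\cdot V\oplus N$. Let $E$ be an elementary abelian $p$-group with $H^1(E,\mathbb F_p)=V\oplus N'$, where $N'$ is a copy of $N$, identified by $\nu\mapsto\nu'$.

Let $F^*\subset H^*(E,\mathbb F_p)$ be the subalgebra generated by $V$. It is an exterior algebra for odd $p$ and a polynomial algebra for $p=2$. So there is an algebra map $F^*\to A$ that is the identity on $V$. Put $R=\ker(F^2\to A^2)$.

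In $H^3(E)$, the subspaces $F^3$, $V\cdot\beta N'\cong V\otimes N$ and $F^2\cdot N'$, together with $V\cdot\beta V$ when $p$ is odd, are linearly independent. Choose a functional $\tau_0$ on $H^3(E)$ such that:

- on $F^3$ it is the map to $A^3$;
- $\tau_0(x\cdot\beta\nu')=x\nu$ for $x\in V$ and $\nu\in N$;
- it vanishes on the other listed subspaces.

Then $\tau_0$ kills $R\cdot H^1(E)$. It also kills $\beta R$. For odd $p$ this holds because $\beta R\subseteq V\cdot\beta V$. For $p=2$ it is condition (2).

Let $1\to R^\vee\to G\to E\to1$ be the central extension whose transgression is the inclusion $R\subset H^2(E)$. Inflation from $E$ to $G$ is injective in degree one and has kernel $R$ in degree two. We claim that its kernel in degree three is
$$R\cdot H^1(E)+\beta R .$$

To see this, use the Lyndon–Hochschild–Serre spectral sequence. Let $(u_i)$ be a basis of $H^1(R^\vee)$, transgressing to a basis $(r_i)$ of $R$. The image of $d_2$ in $E_2^{3,0}$ is $R\cdot H^1(E)$. The group $H^2(R^\vee)$ has a basis consisting of the $u_iu_j$ with $i<j$ and the $\beta u_i$. The elements
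$$d_2(u_iu_j)=r_i\otimes u_j-r_j\otimes u_i$$
are linearly independent, while $\beta u_i$ transgresses to $\pm\beta r_i$. So the image of $d_3$ is spanned by $\beta R$. This proves the claim.

It follows that $\tau_0$ factors through a functional $\tau$ on $H^3(G,\mathbb F_p)$. Apply Corollary C to $(G,\tau)$, and define $A\to H^*(X_K,\mathbb F_p)$ as follows. On $V$ and on $V\cdot V=F^2/R$, use pullback. Send $\nu\in N$ to the pullback of $\beta\nu'$. In degree three use $A^3\subseteq\mathbb F_p=H^3(X_K,\mathbb F_p)$. This map is injective by Corollary C, and multiplicative by the definition of $\tau_0$. ∎
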